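\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\hT}{\widehat{\mathbb T}}
\newcommand{\neb}{\mathcal N}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Helly free by cyclic groups]{Characterizing Helly and coarsely injective free by cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

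\begin{abstract}
We determine which free by cyclic groups $F_n\rtimes_\phi\Z$ are Helly, which act geometrically on proper injective metric spaces, and which are coarsely injective. This answers a question of Bongiovanni, Ghosh, G\"ultepe and Hagen. The criterion is the existence of a \emph{square structure}, a compatible family of $\ell^\infty$ norms on the $\Z^2$ subgroups along which maximal virtually $F_k\times\Z$ subgroups meet. The group is coarsely injective exactly when it has a square structure. It is Helly, or equivalently acts geometrically on a proper injective space, exactly when it has one satisfying an extra homological condition. In particular, every hierarchically hyperbolic free by cyclic group is Helly and biautomatic, and some free by cyclic groups are coarsely injective but not Helly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

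Fix a free group $\F$ of finite rank and an automorphism $\Phi$ representing $\phi\in\Out(\F)$. The \emph{mapping torus} of $\phi$ is the free by cyclic group
\[\Gamma=\F\rtimes_\phi\Z=\langle \F,t\mid tft^{-1}=\Phi(f),\ f\in\F\rangle .\]
Let $\chi:\Gamma\to\Z$ be the quotient map. A \emph{sub-mapping torus} is a subgroup $\Gamma'\not\le\F$ for which $\Gamma'\cap\F$ is finitely generated.

How much nonpositive curvature $\Gamma$ has depends on the growth of $\phi$. If $\phi$ is atoroidal then $\Gamma$ is hyperbolic \cite{Bri}, and in general $\Gamma$ is hyperbolic relative to polynomially growing sub-mapping tori \cite{Gho,DL}. Linear growth already allows groups that are not CAT(0) \cite{Ger} or not biautomatic \cite{BB}. Bongiovanni, Ghosh, G\"ultepe and Hagen \cite{BGGH} proved that $\Gamma$ is hierarchically hyperbolic exactly when it is \emph{unbranched}, a condition on how its product subgroups intersect.

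This paper concerns nonpositive curvature modelled on $\ell^\infty$. A geodesic space is \emph{injective}, and a graph is \emph{Helly}, if pairwise intersecting balls always have a common point. Groups acting geometrically on locally finite Helly graphs are called \emph{Helly}. They are biautomatic, and they act geometrically on proper injective spaces \cite{CCGHO}. If the injective space is not required to be proper, one obtains the \emph{coarsely injective} groups, which include all hierarchically hyperbolic groups \cite{HHP}.

Question 1.5 of \cite{BGGH} asks which free by cyclic groups have each of these three kinds of action, and whether any that do fail to be CAT(0). Hyperbolic groups and cocompactly cubulated groups are Helly \cite{Lan,CCGHO}, and Osajda and Valiunas \cite{OV} reduce the Helly question to polynomial growth. In that case, \cite{BGGH} reports forthcoming examples of Haettel, Hoda and Petyt, some of which are not coarsely injective and some of which are Helly but not hierarchically hyperbolic.

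We answer the question completely. Roughly, a \emph{block} is a maximal subgroup that is virtually the product of a nonabelian free group with $\Z$, and a \emph{junction} is a maximal virtually $\Z^2$ subgroup shared by two or more blocks. A \emph{square structure} puts an $\ell^\infty$ norm on each junction so that the centre of each block points along an axis or a diagonal, with a type and a length that depend only on the block. It is \emph{untwisted} if, for each block of axial type, the coordinates along that axis are restrictions of a single homomorphism from the block to $\R$. See Definition \ref{defn:square}.

\begin{thmi}\label{thm:helly}
Let $\F$ be a free group of finite rank, let $\phi\in\Out(\F)$, and let $\Gamma=\F\rtimes_\phi\Z$. The following are equivalent:
\begin{enumerate}[(I)]
\item $\Gamma$ is Helly.
\item $\Gamma$ acts properly and cocompactly on a proper injective space.
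\item $\Gamma$ has an untwisted square structure.
\item Every linearly growing sub-mapping torus has an untwisted square structure.
\end{enumerate}
\end{thmi}

\begin{thmi}\label{thm:coarse}
For $\Gamma$ as above, the following are equivalent:
\begin{enumerate}[(I)]
\item $\Gamma$ is coarsely injective.
\item $\Gamma$ has a square structure.
\item Every linearly growing sub-mapping torus has a square structure.
\end{enumerate}
\end{thmi}

Neither theorem involves passing to a finite-index subgroup. Both criteria are finite. The proof uses only the finitely many linearly growing groups at the bottom of the cyclic hierarchy, and in each of these there are finitely many conjugacy classes of blocks and junctions. After finitely many choices of types and signs, a square structure is a nondegenerate solution of a system of rational linear equations.

If every junction lies in just two blocks, then all blocks can be made diagonal. This strengthens the coarse injectivity obtained in \cite{BGGH} as follows.

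\begin{cori}\label{cor:hhg}
Every hierarchically hyperbolic free by cyclic group is Helly, and hence biautomatic.
\end{cori}

The criteria also separate all of the properties involved.

\begin{cori}\label{cor:strict}
Among free by cyclic groups, each of the inclusions
\[\{\text{hierarchically hyperbolic}\}\subset\{\text{Helly}\}\subset\{\text{coarsely injective}\}\subset\{\text{all}\}\]
is strict. Some Helly free by cyclic groups are not CAT(0), and some CAT(0) free by cyclic groups are not coarsely injective.
\end{cori}

Strictness of the outer two inclusions, and the last assertion, recover the announcements of Haettel, Hoda and Petyt. The non-CAT(0) groups are due to Delage \cite{Del}, and our contribution is that they are Helly. Coarsely injective groups that are not Helly were known outside this class, from \cite{HV}.

\begin{proof}[Sketch of proof of Theorems \ref{thm:helly} and \ref{thm:coarse}]
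Suppose that $\Gamma$ acts geometrically on an injective space. The asymptotic cone of a block contains three $\ell^\infty$ half-planes glued along a line, and this forces the line to be an axis or a diagonal. So stable translation length is a square structure. For an axial block, Busemann functions give an action on a quasi-line. If the space is proper, then so is the quasi-line, and an invariant measure turns the Busemann quasimorphism into a homomorphism.

For the converse in the linear case, we take one $\ell^\infty$ plane for each junction and join planes in a common block by flat strips. The widths and offsets of the strips come from a distance formula. Bounded errors would accumulate along the Bass--Serre tree, so we arrange that distance functions restrict to each plane in an exactly prescribed form. The resulting metric is coarsely Helly, and in the untwisted case its Helly hull is locally finite. For higher growth, we prove a combination theorem over cyclic subgroups that does not require translation lengths to match: the side where an edge group is short serves as a shortcut for the other side.
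\end{proof}

Several ingredients come from earlier work. Obstructing Helly actions by $\ell^\infty$ asymptotic cones is Hoda's method \cite{Hod}, and the computation with two half-planes is due to Miesch \cite[Sec.~5]{Mie}. Twisting blocks by quasimorphisms is the idea of \cite{HRSS}. Our projections satisfy a form of the strong axioms of \cite{BBFS}, which we obtain from large angles in a coned-off graph as in \cite{Dah}. The use of lattice orders to prove injectivity follows Haettel \cite{Hae}.

\subsection{Further questions}
Theorem \ref{thm:helly} gives only a sufficient condition for biautomaticity.

\begin{question}
Is every coarsely injective free by cyclic group biautomatic?
\end{question}

Conjugate blocks must have the same type and length, and this constraint weakens in finite-index subgroups.

\begin{question}
Which free by cyclic groups are virtually Helly? Which are quasi-isometric to injective spaces?
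\end{question}

\subsection{Plan of the paper}
Section \ref{sec:prelim} treats Helly hulls, Section \ref{sec:square} defines square structures, and Section \ref{sec:split} recalls the splittings of $\Gamma$. Section \ref{sec:necessary} proves that our conditions are necessary. Section \ref{sec:linear} builds Helly graphs in the linear case, and Section \ref{sec:combine} contains the combination theorems. The main results are assembled in Section \ref{sec:proof}, and Section \ref{sec:exs} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Injective spaces and Helly graphs}
We write $\neb_r$ for closed balls and neighborhoods. A metric space is \emph{injective} if every family of balls $\neb_{r_i}(x_i)$ with $d(x_i,x_j)\le r_i+r_j$ has a common point. Equivalently, $1$--Lipschitz maps into it extend over any larger domain. A connected graph, not necessarily locally finite, is \emph{Helly} if its vertex set has this intersection property for integer radii.

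An action is \emph{geometric} if it is isometric, metrically proper and cobounded. A group is \emph{coarsely injective} if it acts geometrically on an injective space. This agrees with the usual definition by \cite[Prop.~1.1]{HHP}, which also shows that a Helly graph is coarsely dense in its injective hull. We write $\tau(g)=\lim d(x,g^nx)/n$ for stable translation length.

\subsection{Helly hulls}
A \emph{rough metric} on a set $O$ is a symmetric function $d:O\times O\to[0,\infty)$ that vanishes on the diagonal and satisfies the triangle inequality up to an additive constant. It is \emph{coarsely Helly} if there is $\delta$ with the following property: given finitely many $x_i\in O$ and $r_i\ge0$ with $d(x_i,x_j)\le r_i+r_j$, some $p\in O$ has $d(p,x_i)\le r_i+\delta$ for all $i$. Put
\[\Delta_o(x,y)=d(x,o)+d(o,y)-d(x,y).\]

\begin{defn}[Finite type]\label{defn:finite-type}
A \emph{minorant} is a pair of functions $\psi,\psi':O\to\R\cup\{-\infty\}$ with $\psi(x)+\psi'(y)\le d(x,y)$ for all $x,y$. A set of pairs is \emph{covered} if there are finitely many minorants such that each pair in the set gives equality in one of them. We say that $d$ has \emph{finite type} if $\{(x,y):\Delta_o(x,y)\le\alpha\}$ is covered for all $o\in O$ and $\alpha\ge0$.
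\end{defn}

The next two lemmas adapt arguments of Lang \cite[Sec.~5]{Lan}; see also \cite[Sec.~3]{CCGHO}.

\begin{lem}\label{lem:hull}
Let $G$ act on $O$ with finitely many orbits and finite stabilizers, preserving an integer-valued, coarsely Helly rough metric $d$ with finite balls. Then $G$ acts geometrically on a Helly graph, with the same stable translation lengths. If $d$ has finite type, then this graph is locally finite.
\end{lem}

\begin{proof}
Let $H$ be the set of minimal functions $f:O\to\Z$ satisfying $f(x)+f(y)\ge d(x,y)$ for all $x,y$. By minimality, each $y$ has a \emph{partner} $x$ with $f(x)+f(y)=d(x,y)$. If $C\in\Z$ is a constant for the triangle inequality, it follows that
\begin{equation}\label{eq:hull}
\|f-d(o,\cdot)\|_\infty\le f(o)+C\qquad\text{for all }o\in O.
\end{equation}
Give $H$ the supremum metric. Suppose that $\|f_i-f_j\|\le r_i+r_j$ for integers $r_i$. Then $\min_i(f_i+r_i)$ satisfies the defining inequalities, so it dominates some $f\in H$. Using partners for $f_i$, we get $f\ge f_i-r_i$. Thus $H$ is the vertex set of a Helly graph.

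For each $x\in O$ choose $f_x\in H$ below $d(x,\cdot)+C$. By \eqref{eq:hull}, the map $x\mapsto f_x$ preserves distances and is equivariant, both up to bounded error. Given $f\in H$, the coarse Helly property and finiteness of balls provide $x$ with $d(x,\cdot)\le f+\delta$. A partner of $x$ shows that $f(x)\le\delta$. So the image of $O$ is coarsely dense, which proves the first assertion.

Now fix $o$ and $r$, and let $(\psi_k,\psi'_k)$ be finitely many minorants covering $\{\Delta_o\le2r\}$, with no function identically $-\infty$. For $f\in H$ with $f(o)\le r$, put $c_k(f)=\sup_x(\psi_k(x)-f(x))$. Then $\psi_k'+c_k(f)\le f$. Partners satisfy $\Delta_o\le2r$, so in fact $f=\max_k(\psi'_k+c_k(f))$. By \eqref{eq:hull}, the vectors $(c_k(f))_k$ form a bounded set. Distinct integer-valued functions give vectors at distance at least $1$. Hence there are finitely many such $f$.
\end{proof}

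A graph whose edge lengths are bounded positive integers is \emph{stable} if for each $\alpha$ there is $\beta(\alpha)$ such that, whenever vertices satisfy $\Delta_o(x,y)\le\alpha$, some geodesic from $x$ to $y$ has a vertex within $\beta(\alpha)$ of $o$. Helly graphs are stable, by the Helly property for three balls.

\begin{lem}\label{lem:stable}
The vertex set of a locally finite stable graph has finite type.
\end{lem}

\begin{proof}
Let $K$ bound the edge lengths, fix a vertex $v$, and put $S_x=\{y:\Delta_v(x,y)=0\}$. We claim that $S_x$ is determined by the restriction of $d(x,\cdot)-d(x,v)$ to $\neb_{\beta(2K)}(v)$. Suppose that $x,x'$ give the same restriction but $S_x\not\subset S_{x'}$, and take $y\in S_x-S_{x'}$ closest to $v$. Then $0<\Delta_v(x',y)\le2K$, so some $u\in\neb_{\beta(2K)}(v)$ has $d(x',u)+d(u,y)<d(x',v)+d(v,y)$. The same inequality then holds for $x$, a contradiction.

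So only finitely many sets $S$ occur as $S_x$. Each gives a minorant, equal to $d(\cdot,v)$ on $\{x:S_x=S\}$ and on $S$ respectively, and to $-\infty$ elsewhere. As $v$ ranges over $\neb_{\beta(\alpha)}(o)$, these cover $\{\Delta_o\le\alpha\}$.
\end{proof}

\section{Square structures}\label{sec:square}

\begin{defn}[Block, flat, junction]\label{defn:block}
For $g\in\Gamma-\F$, let $C(g)$ be the group of elements that commute with some positive power of $g$. We call $g$ \emph{isolated} if $C(g)$ is cyclic, and we call $C(g)$ a \emph{block} if $C(g)\cap\F$ is nonabelian.

A \emph{flat} is a non-cyclic subgroup $P$ that is the normalizer of a maximal cyclic subgroup $\langle a\rangle$ of $\F$. It is \emph{incident} to a block $B$ if $a\in B$. A \emph{junction} is a flat incident to at least two blocks.
\end{defn}

Let $B=C(g)$ be a block. Then $\F_B=B\cap\F$ is the ascending union of the subgroups fixed by the $g^{n!}$. These have bounded rank \cite{BH}, so the union stabilizes by Takahasi's theorem. Hence $B$ is finitely generated, and it is the centralizer of its centre $\langle z_B\rangle$, where $\chi(z_B)>0$. The subgroup $\F_B\times\langle z_B\rangle$ has finite index in $B$. Up to commensurability, these are the blocks of \cite{BGGH}.

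A flat $P$ is $\Z^2$ or the Klein bottle group. Let $P_0\cong\Z^2$ be the centralizer of $a$, and let $V_P=P_0\otimes\R$. If $B$ is incident to $P$, then $z_B\in P_0\le B$. Distinct incident blocks determine distinct lines $\R z_B$ in $V_P$.

A \emph{square norm} on a plane is a norm of the form $\max(|u_1|,|u_2|)$ with $u_1,u_2$ linear. A nonzero vector is \emph{diagonal} if $|u_1|=|u_2|$ on it, and \emph{axial} if some $u_k$ vanishes on it. There are two lines of each type, and the types alternate. The \emph{coordinate along} an axial vector $z$ is the one of $\pm u_1,\pm u_2$ that is positive on $z$.

\begin{defn}[Square structure]\label{defn:square}
A \emph{square structure} on $\Gamma$ is a conjugation-invariant choice of a square norm on $V_P$ for each junction $P$, such that each block $B$ satisfies both of the following:
\begin{itemize}
\item $z_B$ has the same norm in all incident junctions.
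\item $z_B$ is axial in all incident junctions, or diagonal in all of them. We call $B$ \emph{axial} or \emph{diagonal} accordingly.
\end{itemize}
It is \emph{untwisted} if each axial block $B$ has a homomorphism $\xi_B:B\to\R$ whose restriction to $P_0$ is the coordinate along $z_B$, for every incident junction $P$.
\end{defn}

\begin{lem}\label{lem:restrict}
A square structure on $\Gamma$ induces one on each sub-mapping torus $\Gamma'$. If the former is untwisted, then so is the latter.
\end{lem}

\begin{proof}
Each block $B'$ of $\Gamma'$ equals $B\cap\Gamma'$ for a block $B$ such that $z_B$ and $z_{B'}$ have a common power. Each junction of $\Gamma'$ therefore has finite index in a junction of $\Gamma$. Restrict the norms and homomorphisms.
\end{proof}

\begin{lem}\label{lem:unbranched}
If $\Gamma$ is unbranched in the sense of \cite[Defn.~3.1]{BGGH}, then it has an untwisted square structure.
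\end{lem}

\begin{proof}
Being unbranched means that three pairwise incommensurable blocks have virtually cyclic intersection. So each junction is incident to exactly two blocks $B,B'$. Give it the $\ell^1$ norm with basis $z_B/\chi(z_B)$, $z_{B'}/\chi(z_{B'})$. Then all blocks are diagonal.
\end{proof}

\section{Decomposing mapping tori}\label{sec:split}

We use four known results about the structure of $\Gamma$.

\begin{prop}[Relative hyperbolicity \cite{Gho,DL}]\label{prop:relhyp}
The group $\Gamma$ is hyperbolic relative to finitely many polynomially growing sub-mapping tori.
\end{prop}

The next splitting is Macura's topmost edges splitting \cite{Mac}. Acylindricity is \cite[Lem.~5.2]{KV}, and the extension from a finite-index subgroup to $\Gamma$ is given in the proof of \cite[Prop.~6.9]{BGGH}.

\begin{prop}[Superlinear growth]\label{prop:superlinear}
If $\phi$ has polynomial growth of degree $d\ge2$, then $\Gamma$ acts cocompactly, acylindrically and without inversions on a tree. The edge stabilizers are infinite cyclic and meet $\F$ trivially. The vertex stabilizers are sub-mapping tori, possibly cyclic, of growth degree less than $d$.
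\end{prop}

\begin{prop}[Linear growth]\label{prop:linear-tree}
If $\phi$ has linear growth, then the incidence graph $T$ of blocks and junctions is a tree, on which $\Gamma$ acts cocompactly and acylindrically.
\end{prop}

\begin{proof}
Replacing $\phi$ by a power does not change the incidence graph, and $\Gamma$ is torsion-free, so we may assume that $\phi$ is unipotent. Then \cite{AM,DT} provide a minimal cocompact acylindrical bipartite tree with the following properties \cite[Prop.~4.4]{BGGH}. The white vertex stabilizers are the blocks. The black vertex stabilizers are maximal $\Z^2$ subgroups, and they fix all incident edges. Two black vertices adjacent to the same white vertex have stabilizers with cyclic intersection. It follows that a $\Z^2$ subgroup fixes two white vertices only if they have a common neighbor, so this tree is $T$.
\end{proof}

\begin{prop}[Morse elements]\label{prop:morse}
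Isolated elements of $\Gamma$ are Morse.
\end{prop}

\begin{proof}
By \cite[Thm.~1.3]{KP}, a finitely generated subgroup is stable if it meets every nontrivial direct product in $\Gamma$ trivially. Every element of such a product has a centralizer containing $\Z^2$.
\end{proof}

\section{Square structures from injective metrics}\label{sec:necessary}

In this section we prove:

\begin{prop}\label{prop:necessary}
If $\Gamma$ acts geometrically on an injective space $X$, then $\tau$ defines a square structure. If $X$ is proper, this structure is untwisted.
\end{prop}

Since $\tau$ is invariant under conjugation, the proposition follows from Lemmas \ref{lem:types} and \ref{lem:untwisted}. Fix a block $B$, put $z=z_B$, and rescale so that $\tau(z)=1$.

\begin{lem}\label{lem:minset}
For $r>1$, the set $X_r=\{x:d(x,zx)\le r\}$ is nonempty and injective, and $B$ acts on it geometrically. If $X$ is proper, this also holds for $r=1$.
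\end{lem}

\begin{proof}
Fix $x_0\in X$. Let $M$ be the space of $r$--Lipschitz maps $\Z\to X$ at finite distance from $n\mapsto z^nx_0$, with the supremum metric. If $r>1$, the restriction of the orbit map to $k\Z$ is $r$--Lipschitz for large $k$, and it extends to an element of $M$. A $1$--Lipschitz map $Z\to M$ is a map $Z\times\Z\to X$ that is $1$--Lipschitz for the sum of $d_Z$ and $r|\cdot|$. Such maps extend, so $M$ is injective.

The isometry of $M$ sending $\gamma$ to $n\mapsto z\gamma(n-1)$ has bounded orbits, and its fixed set is isometric to $X_r$. The fixed set of a group of isometries of an injective space with bounded orbits is nonempty and injective \cite[Prop.~1.2]{Lan}.

If $gx_0$ is within a given distance of $X_r$, there are finitely many possibilities for $g^{-1}zg$. So the centralizer $B$ acts coboundedly on $X_r$. When $X$ is proper, cocompactness shows that $X_1=\bigcap_{r>1}X_r$ is nonempty, and then the argument above applies with $r=1$.
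\end{proof}

\begin{lem}\label{lem:types}
For every $a\in\F_B-\{1\}$, the function $\tau$ extends to a square norm on $\langle a,z\rangle\otimes\R$. Either $z$ is axial for every $a$, or it is diagonal for every $a$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be an asymptotic cone of $X_2$. Finite families of pairwise intersecting balls in $\mathcal C$ have a common point. Since $\F_B\times\langle z\rangle$ acts geometrically on $X_2$, the cone is bilipschitz to the product of an $\R$--tree with $\R$, and each $\R$--fibre is a geodesic line.

Let $H_a\subset\mathcal C$ be the limit of $\{a^iz^j:i\ge0\}$. It is isometric to a half-plane in $(\langle a,z\rangle\otimes\R,\tau)$ bounded by $\ell=\R z$. Suppose that $a$ and $c$ have different attracting points in $\partial\F_B$. Then $H_a\cup H_c$ is the metric gluing of the two half-planes along $\ell$. Any other point $p$ is separated from $H_a\cup H_c$ by one of the fibres in this union. That fibre is injective, so it contains a point that is at least as close as $p$ to every point of the fibre, and hence to every point of $H_a\cup H_c$. Therefore $H_a\cup H_c$ is injective. Taking $c=a^{-1}$ shows that the norm is square \cite{Nac}.

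Choose coordinates on $H_a$ with $z=(1,m_a)$, $|m_a|\le1$, and $H_a=\{u_2\ge m_au_1\}$. Call $H_a$ diagonal if $|m_a|=1$. Otherwise $m_a$ is well defined and $m_{a^{-1}}=-m_a$. Following \cite{Mie}, we exclude two configurations.

Suppose that $H_a$ is diagonal and $H_c$ is not. The unit ball about $x=(0,1-|m_c|)\in H_c$ contains $\pm z$. Write $H_a$ as the upper half-plane with the $\ell^1$ norm and $z=(1,0)$. The unit balls about $(1,1)$ and $(-1,1)$ contain $z$ and $-z$ respectively, and they meet only at $(0,1)$. That point is at distance $2-|m_c|>1$ from $x$, which contradicts injectivity.

Suppose that neither is diagonal and $m_a+m_c\ne0$. Inverting $z$ if necessary, assume that $m_a+m_c>0$. Let $x=(0,1+m_a)\in H_a$ and $x'=(0,1+m_c)\in H_c$. Both are at distance $1$ from $z$. At $s=1$, the convex function $d(x,sz)+d(sz,x')$ has left slope $-(m_a+m_c)$ and right slope $2$. So the unit balls about $x$ and $x'$ meet only at $z$. For large $R$, the ball $\neb_R(-Rz)$ contains $x$ and $x'$ but not $z$, again a contradiction.

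Hence either all $H_a$ are diagonal or none is. In the second case, taking $c$ that does not commute with $a$ gives $m_a=-m_c=m_{a^{-1}}=-m_a$, so $m_a=0$.
\end{proof}

\begin{lem}\label{lem:untwisted}
If $X$ is proper and $z$ is axial, then some homomorphism $\xi:B\to\R$ restricts on each $\langle a,z\rangle$, $a\in\F_B-\{1\}$, to the coordinate $u$ along $z$.
\end{lem}

\begin{proof}
For $x,y\in X_1$, the sequence $d(x,z^ny)-n$, $n\in\Z$, is nonincreasing and bounded below by $-d(x,y)$. Let $b(x,y)$ be its limit. The function $b$ is $B$--invariant and satisfies the triangle inequality. Also $|b|\le d$ and $b(x,zy)=b(x,y)+1$. Put $\delta(x,y)=b(x,y)+b(y,x)\ge0$, and fix $x\in X_1$.

\textbf{The function $\delta$ is bounded.} For large $m$ we have $\tau(az^m)=m+u(a)$, so
\[b(x,a^kx)\le d(x,(az^m)^kx)-mk=ku(a)+o(k).\]
The same holds for $a^{-1}$, and $\delta\ge0$. Therefore
\begin{equation}\label{eq:busemann}
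b(x,a^kx)=ku(a)+o(k)\quad\text{and}\quad\delta(x,a^kx)=o(k).
\end{equation}
Fix a basis of $\F_B$. If $gh$ is a reduced product, then every path in $X_1$ from $x$ to $ghz^nx$ passes uniformly close to $g\langle z\rangle x$. Thus $b(x,ghx)\ge b(x,gx)+b(x,hx)-C$ for a uniform $C$. For cyclically reduced $a$, this gives $\delta(x,a^kx)\ge k(\delta(x,ax)-2C)$, so $\delta(x,ax)\le2C$ by \eqref{eq:busemann}. Every reduced word can be made cyclically reduced by appending a letter. Since the action is cobounded, $\delta$ is bounded on $X_1\times X_1$.

\textbf{A compact quotient.} Let $Q$ be the metric quotient of $X_1$ for the pseudometric $\max\{b(y,y'),b(y',y)\}$, and let $R=\sup\delta+2$. Given $y\in X_1$, choose $k$ with $0\le b(z^kx,y)<1$. For large $n$, the balls $\neb_n(z^ny)$, $\neb_n(z^{-n}y)$ and $\neb_R(z^kx)$ intersect pairwise. A common point $y'\in X_1$ has $b(y',y)\le0$ and $b(y,y')\le0$, so $y'=y$ in $Q$. Hence the metric space $Q/\langle z\rangle$ is a continuous image of a ball in $X_1$, and is compact.

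The isometry group of a compact metric space is compact, so $B$ preserves a probability measure $\mu$ on $Q/\langle z\rangle$. For $g\in B$, the function $y\mapsto b(x,gy)-b(x,y)$ descends to a continuous function on $Q/\langle z\rangle$. Let $\xi(g)$ be its integral. Invariance of $\mu$ makes $\xi$ a homomorphism, and $\xi(z)=1$. Finally $|\xi(g)-b(x,gx)|\le\sup\delta$, so $\xi(a)=u(a)$ by \eqref{eq:busemann}.
\end{proof}

\section{Helly graphs in the linear case}\label{sec:linear}

In this section we prove:

\begin{prop}\label{prop:linear}
Suppose that $\phi$ has linear growth and $\Gamma$ has a square structure. Let $\mathcal A$ be a finite set of elements that are elliptic on $T$, and let $\epsilon>0$. Then $\Gamma$ acts geometrically on a Helly graph so that $\tau(a)\le\epsilon\tau(b)$ for all $a\in\mathcal A$ and all $b$ loxodromic on $T$. If the square structure is untwisted, the graph can be taken locally finite.
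\end{prop}

For each block choose, equivariantly, a homomorphism $\xi_B:B\to\R$ with $\xi_B(z_B)=\|z_B\|$. For axial blocks in the untwisted case, use the one from Definition \ref{defn:square}. Otherwise use a multiple of $\chi$.

We may assume that these data are rational. Indeed, the unknowns are the functionals $u_1,u_2$, the numbers $\|z_B\|$, and the $\xi_B$, for finitely many conjugacy classes. Record how each junction permutes its $\pm u_k$, the ratios $u_k(z_B)/\|z_B\|\in\{0,\pm1\}$, and the conditions imposed on each $\xi_B$. These are linear equations over $\mathbb Q$, and nondegeneracy is an open condition.

Each element of $\mathcal A$ has a power in a flat incident to a block. If this flat $P$ is not a junction, it is incident to just one block $B$, and $P\le B$. Add $P$ and its conjugates to $T$ as leaves. Give $V_P$ the norm $\max(|\xi_B|,|\eta|)$ if $B$ is axial and $|\xi_B|+|\eta|$ if $B$ is diagonal, where $\eta$ is a rational functional with kernel $\R z_B$. From now on, \emph{flat} means a flat that is a vertex of $T$.

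For each flat, let $E_P$ be an affine plane modelled on $V_P$, on which $P_0$ acts by translations and $P-P_0$ by glide reflections. Then $\Gamma$ acts on $X=\bigsqcup_PE_P$. We will define a rough metric on $X$.

\subsection{Strips in a block}\label{subsec:block}
Fix a block $B$. In this subsection all flats are incident to $B$, and all choices are made equivariantly and rationally. Let $\nu$ be the $\ell^\infty$ norm on $\R^2$ if $B$ is axial, and the $\ell^1$ norm if $B$ is diagonal.

The virtually free group $B/\langle z_B\rangle$ acts geometrically on a locally finite tree $\TT$. Let $A_P\subset\TT$ be the axis of $P\cap\F$. Each vertex lies on boundedly many axes, and distinct axes have uniformly bounded overlap. Choose an equivariant affine surjection $E_P\to A_P$, written $p\mapsto\bar p$, whose fibres are the lines parallel to $z_B$. Choose also a function $\sigma$, affine on each $E_P$, with $\sigma(gp)=\sigma(p)+\xi_B(g)$ for $g\in B$. For $p,p'\in E_P$ we can write
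\begin{equation}\label{eq:block-metric}
d(p,p')=\nu\bigl(\sigma(p')-\sigma(p)-q(p,p'),\ D(p,p')\bigr),
\end{equation}
where $q$ is proportional to the signed distance from $\bar p$ to $\bar p'$ in $A_P$, and $D$ to the unsigned distance. Denote this pair $(q,D)$ by $\omega_P(\bar p,\bar p')$. For axial blocks in the untwisted case, $q=0$.

Let $\hT$ be obtained from $\TT$ by adding, for each flat $P$, a vertex $P$ joined to all vertices of $A_P$. For an edge $e$ of $\TT$, let $S_e$ be the finite set consisting of the endpoints of $e$ and the flats whose axes contain $e$. It separates the two sides of $e$ in $\hT$. The \emph{shadow} on $A_Q$ of a point of $\TT$ is its nearest-point projection, and the shadow of a flat $P\ne Q$ is that of $A_P$.

There is $\kappa_0$ with the following property: \emph{if two vertices have shadows on $A_Q$ more than $\kappa_0$ apart, then every geodesic of $\hT$ between them passes through $Q$.} Indeed, the geodesic meets $S_e$ and $S_{e'}$, where $e,e'$ are the first and last edges of $A_Q$ between the shadows. These sets lie within distance $2$ of $Q$, and a path of length at most $4$ that avoids $Q$ has bounded shadow.

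For $P\ne Q$, consider the second vertices of all geodesics from $Q$ to $P$. Define the \emph{gate} $\pi_Q(P)\in A_Q$ to be the midpoint of their convex hull. By the previous paragraph, there is $\theta$ such that $\pi_Q(P)$ and the shadow of $P$ together have diameter at most $\theta$. The definition also gives an exact identity:
\begin{equation}\label{eq:gate}
\pi_Q(P)=\pi_Q(Q')\quad\text{if all geodesics from $Q$ to $P$ pass through $Q'\ne Q$.}
\end{equation}
Put $\kappa=\kappa_0+5\theta$. Call $Q\notin\{P,P'\}$ \emph{large} for $(P,P')$ if $\pi_Q(P)$ and $\pi_Q(P')$ are more than $\kappa$ apart. Such a flat lies on all geodesics from $P$ to $P'$.

Fix an integer $N\ge1$. For $P\ne P'$, $p\in E_P$ and $p'\in E_{P'}$, set
\begin{align*}
(c,w)(P,P')&=\bigl(0,Nd_{\hT}(P,P')\bigr)+\sum_{Q\text{ large}}\omega_Q(\pi_Q(P),\pi_Q(P')),\\
(q,D)(p,p')&=\omega_P(\bar p,\pi_P(P'))+(c,w)(P,P')+\omega_{P'}(\pi_{P'}(P),\bar p'),
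\end{align*}
and define $d(p,p')$ by \eqref{eq:block-metric}. The fibres $\ell\subset E_P$ over $\pi_P(P')$ and $\ell'\subset E_{P'}$ over $\pi_{P'}(P)$ are the \emph{gate lines}. Geometrically, $d(p,p')$ is the distance after joining $\ell$ to $\ell'$ by a strip with norm $\nu$, width $w$ and offset $c$.

\begin{lem}\label{lem:base}
The following hold.
\begin{enumerate}[(a)]
\item If $Q$ is large for $(P,P')$, then $d(p,p')=\min_{r\in E_Q}\bigl(d(p,r)+d(r,p')\bigr)$ for all $p\in E_P$ and $p'\in E_{P'}$.
\item If $\bar r$ is within $R$ of $[\bar p,\bar p']\subset\TT$, then $(q,D)(p,p')=(q,D)(p,r)+(q,D)(r,p')$ up to an error bounded in terms of $R$.
\item $d_\TT(\bar p,\bar p')$ is bounded by an affine function of $D(p,p')$.
\item For an edge $e$ of $\TT$, let $\mathcal P,\mathcal P'$ be the sets of flats whose axes lie in the two components of $\TT-e$. They have finite partitions with the following property. When $P$ and $P'$ range over given classes, $\pi_P(P')$ depends only on $P$, $\pi_{P'}(P)$ depends only on $P'$, and $(c,w)(P,P')$ is a function of $P$ plus a function of $P'$.
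\end{enumerate}
\end{lem}

\begin{proof}
(a) The geodesics from $P$ to $P'$ are exactly the concatenations of geodesics from $P$ to $Q$ and from $Q$ to $P'$. By \eqref{eq:gate}, the other large flats for $(P,P')$ are those for $(P,Q)$ together with those for $(Q,P')$, and all gates agree, including those in $P$ and $P'$. Hence, for $r\in E_Q$, we have $q(p,p')=q(p,r)+q(r,p')$ and $D(p,p')\le D(p,r)+D(r,p')$, with equality when $\bar r$ is between the two gates in $A_Q$. Now apply the triangle inequality for $\nu$. Equality is attained for a suitable value of $\sigma(r)$.

(b) For $p\in E_P$, put $\pi_P(p)=\bar p$ and $\pi_Q(p)=\pi_Q(P)$ for $Q\ne P$. Up to bounded error, $(q,D)(p,p')$ is the $\hT$--term plus the sum of $\omega_Q(\pi_Q(p),\pi_Q(p'))$ over all $Q$ for which these gates are more than $\kappa$ apart. Let $m\in[\bar p,\bar p']$ be nearest to $\bar r$. The $\hT$--term is additive up to bounded error, since geodesics meet the separating sets $S_e$ near $m$. Boundedly many axes meet $\neb_R(m)$, and each of their terms is additive up to bounded error.

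On any other axis $A_Q$, the points $\bar r$ and $m$ have the same shadow, which equals that of $\bar p$ or that of $\bar p'$. By symmetry, consider those $Q$ where it equals that of $\bar p'$. They contribute nothing for $(r,p')$. Those that contribute for $(p,r)$ or $(p,p')$ overlap $[\bar p,m]$ in segments of length at least $\kappa-2\theta$, which are linearly ordered. If $Q$ precedes $Q'$ in this order, then all geodesics from $Q$ to the flats of $r$ and $p'$ pass through $Q'$. So $\pi_Q(r)=\pi_Q(p')$ by \eqref{eq:gate}. Thus the terms agree exactly, except for a bounded error in the last one.

(c) Take a geodesic of $\hT$ between the flats of $p$ and $p'$. Each edge of $[\bar p,\bar p']$ has an endpoint on this geodesic or lies in the axis of a flat $Q$ on it. The overlap of $A_Q$ with $[\bar p,\bar p']$ exceeds the distance from $\pi_Q(p)$ to $\pi_Q(p')$ by at most $2\theta$. Summing gives the bound.

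(d) Classify $P$ by two pieces of data. The first is the vector $(d_{\hT}(P,s))_{s\in S_e}$ modulo constants. The second records, for each flat $Q\in S_e$, the gate $\pi_Q(P)$ if it is within $\kappa+\theta$ of $e$, and otherwise only that it is farther. There are finitely many classes. Classify $P'$ in the same way.

Paths between the two sides meet $S_e$. So, on a pair of classes, $d_{\hT}(P,P')$ has the required form, and for $Q\in\mathcal P$ the gate $\pi_Q(P')$ does not depend on $P'$. Hence the sum of the terms with $Q\in\mathcal P$ is a function of $P$, and likewise for $\mathcal P'$. For $Q\in S_e$, either both gates are constant on the classes, or $Q$ is large and the order of the gates is known. In the second case $\omega_Q$ is an affine function of the two gates.
\end{proof}

The strips do not fit together into the product of a tree with a line. They do so approximately if we give up equivariance.

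\begin{lem}[Model of a block]\label{lem:model}
There are a metric tree $\mathcal T$ and a map $\iota$ from the union of the planes $E_P$ to $M_B=\R\times\mathcal T$, metrized using $\nu$, with the following properties. The map $\iota$ has coarsely dense image and preserves $d$ up to bounded error. It sends each $E_P$ isometrically onto the product of $\R$ with a line, and $z_B$ points along the factor $\R$.

Call a closed neighborhood of the image of an axial segment a \emph{box}. Then finitely many pairwise intersecting boxes in $M_B$ have a common point.
\end{lem}

\begin{proof}
Represent each vertex of $\TT$ by a point lying over a uniformly close axis, and fix a root $o$. Put $\rho(v)=\max_{v'\in[o,v]}D(o,v')$. By Lemma \ref{lem:base}(b), $\rho(v)=D(o,v)+O(1)$. Form $\mathcal T$ by giving each edge of $\TT$ the increment of $\rho$ as its length. Applying Lemma \ref{lem:base}(b) at medians gives
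\[D(v,v')=d_{\mathcal T}(v,v')+O(1),\qquad q(v,v')=q(o,v')-q(o,v)+O(1).\]
So $p\mapsto(\sigma(p)-q(o,p),\bar p)$ preserves $d$ up to bounded error. On each plane it is uniformly close to an isometry of the stated kind, and we let $\iota$ be that isometry.

If $B$ is axial, each box is the product of an interval and a subtree, which gives the last assertion. If $B$ is diagonal, order $M_B$ by $(s,v)\le(s',v')$ when $s'-s\ge d_{\mathcal T}(v,v')$. In a tree, the maximum of two functions of the form $s+d_{\mathcal T}(v,\cdot)$ has the same form. So finite sets have least upper bounds, and finitely many pairwise intersecting order intervals have a common point. Balls and axial segments are order intervals. It follows that the $r$--neighborhood of $[(s,v),(s',v')]$ is $[(s-r,v),(s'+r,v')]$, so boxes are order intervals too.
\end{proof}

\subsection{The global metric}
Let $x\in E_{P_0}$ and $y\in E_{P_n}$, where now $P_0,\dots,P_n$ denote the successive flats on a geodesic of $T$. We write $[x,y]$ for this geodesic, and define
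\[d(x,y)=\min\bigl\{d(x,p_1)+d(p_1,p_2)+\dots+d(p_{n-1},y):p_i\in E_{P_i}\bigr\}.\]
This is the distance in the chain of planes and strips from $E_{P_0}$ to $E_{P_n}$. Let $f_x^P$, or just $f_x$, be the restriction of $d(x,\cdot)$ to $E_P$.

A \emph{coordinate} on $E_P$ is an affine function $\lambda$ with linear part $\pm u_1$ or $\pm u_2$. A \emph{profile} is a function of the form
\[f=\max\{h_1+|u_1-a_1|,\ h_2+|u_2-a_2|\},\qquad h_1,h_2\ge0 .\]
Its sublevel sets are rectangles. Its minimum is $h=\max(h_1,h_2)$, and $f=h+\dist(\cdot,m)$ for an axial segment $m$ of length at most $2h$. Let $\beta_\lambda$ be the largest constant with $\lambda+\beta_\lambda\le f$, and put $h_\lambda=(\beta_\lambda+\beta_{-\lambda})/2\in\{h_1,h_2\}$. For two profiles, comparing sublevel sets gives
\begin{equation}\label{eq:plane}
\min_{E_P}(f+f')=\max\bigl\{h+h',\ \max_\lambda(\beta_\lambda+\beta'_{-\lambda})\bigr\}.
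\end{equation}
Similarly, if $L$ is an axial line on which $\lambda$ is not constant, then
\begin{equation}\label{eq:line}
\min_L(f+f')=\max\bigl\{\min_Lf+\min_Lf',\ \beta_\lambda+\beta'_{-\lambda},\ \beta_{-\lambda}+\beta'_\lambda\bigr\}.
\end{equation}

\begin{lem}[Transfer]\label{lem:transfer}
Each $f_x^P$ is a profile. More precisely, let $P,B,P'$ be consecutive vertices on a geodesic of $T$ leading away from $x$. Let $\ell\subset E_P$ and $\ell'\subset E_{P'}$ be the gate lines, let $w$ be the width, and let $\mu=\min_\ell f_x^P$.
\begin{itemize}
\item If $B$ is diagonal, then $f_x^{P'}=\mu+w+d(\cdot,r)$ for some $r\in\ell'$.
\item If $B$ is axial, and $u_1$ is the coordinate along $z_B$ in both planes, matched across the strip, then
\[f_x^{P'}=\max\{h_1+|u_1-a_1|,\ \mu+w+\dist(\cdot,\ell')\}.\]
\end{itemize}
\end{lem}

\begin{proof}
On the plane containing $x$, the function $f_x$ is a profile with $h_1=h_2=0$. Inductively, $f_x^{P'}(p')$ is the minimum of $f_x^P(p)+d(p,p')$ over $p\in\ell$. If $\ell$ is diagonal, then $f^P_x|_\ell$ is $\mu$ plus the distance to a point, and the first formula follows.

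If $\ell$ is axial, then $f^P_x|_\ell=\max\{h_1+|u_1-a_1|,\mu\}$. So $f_x^{P'}(p')\le r$ if and only if some $s\ge\mu$ satisfies $r-s\ge w+\dist(p',\ell')$ and $|u_1(p')-a_1|\le(s-h_1)+(r-s)$. This is the second formula.
\end{proof}

We record two consequences for $f_x^{P'}$.
\begin{enumerate}[(T1)]
\item On an axial line not parallel to $z_B$, it attains its minimum where the line crosses $\ell'$.
\item It has $h_\lambda=h$, unless $B$ is axial and $\pm\lambda$ is the coordinate along $z_B$.
\end{enumerate}

For a block $B$, let $P$ be its neighbor in the direction of $x$; we say that $x$ is \emph{beyond} $P$. Writing $f_x^P=h+\dist(\cdot,m)$, define $f_x^B=h+\dist(\cdot,\iota(m))$ on $M_B$. By Lemma \ref{lem:model}, $f_x^B\circ\iota$ is uniformly close to $d(x,\cdot)$ on every plane incident to $B$. For each vertex $v$ of $T$, put
\[d_v(x,y)=\min(f_x^v+f_y^v).\]
If $v\in[x,y]$, then $d_v(x,y)=d(x,y)$ when $v$ is a flat, and $d_v(x,y)=d(x,y)+O(1)$ when $v$ is a block.

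\begin{lem}\label{lem:rough}
The function $d$ is a $\Gamma$--invariant rough metric, and each ball meets finitely many planes. After multiplying the norms and the $\xi_B$ by an integer that is independent of $N$, the function $d$ is integer-valued on some orbit $O$.
\end{lem}

\begin{proof}
Given three points, let $v$ be their median in $T$. Since $m$ has length at most $2h$, the sum $f^v_x(p)+f^v_x(p')$ is at least the distance from $p$ to $p'$. So $d_v$ satisfies the triangle inequality, and $d$ does up to bounded error.

In Lemma \ref{lem:transfer}, the minimum of $f_x$ increases to $\mu+w$, and $w\ge N$. By Lemma \ref{lem:base}(c), a bound on $\mu+w$ leaves finitely many choices of $P'$ for each $P$. So balls meet finitely many planes.

There are finitely many orbits of planes and of gate lines, and all data are rational. After rescaling, we can therefore assume that $c$ and $w$ are integers, that an orbit $O$ consists of points with integer coordinates, and that each gate line contains a point where $u_1,u_2,\sigma$ are integers. For $x\in O$, we claim that each $f_x^P$ has $\beta_{\pm u_k}\in\Z$, and has $h\in\Z$ unless $h_1=h_2$. A diagonal transfer preserves this. For an axial transfer, $\mu$ is the maximum of $h_1$ and the constant value of $h_2+|u_2-a_2|$ on $\ell$. The latter is an integer and is at least $h_2$. So $\mu\in\Z$, and the claim again persists. It implies that $d$ is integer-valued on $O$.
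\end{proof}

\subsection{The coarse Helly property}

\begin{lem}\label{lem:axial}
There is $C$ such that, for all $x,y\in X$ and every axial line $L$ in a plane $E_P$,
\[\min_L(f_x+f_y)\le\max\bigl\{d(x,y),\ \min_Lf_x+\min_Lf_y\bigr\}+C .\]
\end{lem}

\begin{proof}
We induct on the distance in $T$ from $P$ to $[x,y]$. If $P\in[x,y]$, compare \eqref{eq:plane} with \eqref{eq:line}. Otherwise let $B$ be the neighbor of $P$ towards $[x,y]$.

Suppose that $B\in[x,y]$. Choose $r\ge\min_{\iota L}f^B_x$ and $r'\ge\min_{\iota L}f^B_y$ with $r+r'\ge d_B(x,y)$ and $r+r'$ as small as possible. The boxes $\{f_x^B\le r\}$ and $\{f_y^B\le r'\}$ and a long segment of $\iota L$ intersect pairwise. Lemma \ref{lem:model} gives a common point, and hence the inequality with a uniform $C$.

Otherwise $x$ and $y$ are beyond the same flat $P'$ incident to $B$, so they have the same gate lines $\ell\subset E_P$ and $\ell'\subset E_{P'}$. If $L$ is not parallel to $\ell$, then by (T1) both functions attain their minimum on $L$ at the same point. If it is parallel, then $B$ is axial. By Lemma \ref{lem:transfer}, the last two terms of \eqref{eq:line} are the same for $L$ as for $\ell'$, and the first term is no smaller for $L$. So the inequality for $\ell'$ implies the one for $L$, with the same $C$.
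\end{proof}

\begin{lem}\label{lem:coarse-helly}
The rough metric $d$ is coarsely Helly.
\end{lem}

\begin{proof}
Enlarge $C$ so that $d_v(x,y)\le d(x,y)+C$ whenever $v\in[x,y]$. Take finitely many $x_i,r_i$ with $d(x_i,x_j)\le r_i+r_j$. Call a pair $(i,j)$, possibly with $i=j$, \emph{bad at $v$} if $d_v(x_i,x_j)>r_i+r_j+C$. If no pair is bad at some $v$, then the rectangles or boxes $\{f^v_{x_i}\le r_i+C/2\}$ intersect pairwise. They then have a common point, and we are done.

So suppose that each vertex $v$ has a bad pair. Both of its points lie in one component of $T-v$, and we draw an arrow from $v$ towards that component. In the finite subtree spanned by the $x_i$, some edge $PB$ receives arrows from both ends. Thus a pair $(i,j)$ on the $B$ side is bad at $P$, and a pair $(k,l)$ on the $P$ side is bad at $B$. Since $d_B(x_k,x_l)=d_P(x_k,x_l)$, both pairs are bad at $P$. For each of the four mixed pairs we have $d_P=d$.

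Let $R_n=\{f^P_{x_n}\le r_n\}$. By Lemma \ref{lem:axial}, no axial line meets both rectangles of a bad pair. If $R_i$ were empty, the inequalities for $(i,k)$ and $(i,l)$ would force $R_k$ and $R_l$ to meet the axial segment on which $f^P_{x_i}$ is minimal. So $R_i$ is nonempty, and by symmetry all four rectangles are. Hence $R_k$ and $R_l$ each meet both $R_i$ and $R_j$.

In each coordinate, $R_i$ and $R_j$ project to disjoint intervals. The projections of $R_k$ and $R_l$ both contain the gap between these intervals. So $R_k\cap R_l\neq\emptyset$, which contradicts badness of $(k,l)$.
\end{proof}

\subsection{Finite type in the untwisted case}

\begin{lem}\label{lem:finite-type}
If the square structure is untwisted, then $d$ has finite type.
\end{lem}

\begin{proof}
Fix $o\in X$ and $\alpha\ge0$, and root $T$ at the flat of $o$. Let $R$ be large compared with $\alpha$ and the constants above. Call a flat $P$ \emph{near} if $\min f_o^P\le R$, and call a block \emph{near} if its parent flat is near. There are finitely many near vertices, and we call the others \emph{far}. We write $\beta_\lambda(x)$, $h_\lambda(x)$ and $h(x)$ for the parameters of $f_x$.

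For an axial block $B$, untwistedness says that $\sigma$ is a coordinate on each incident plane and that all offsets vanish. By Lemma \ref{lem:transfer}, the numbers $\beta_{\pm\sigma}(x)$ are then the same on all planes incident to $B$. This is the only use of the hypothesis.

We first show that three kinds of sets of pairs $(x,y)$ are covered.

\textbf{(A) Pairs for which $[x,y]$ contains a given flat $P$.} The set $X$ is partitioned into $E_P$ and at most four branches at $P$. These pairs form a union of products of parts. Each term of \eqref{eq:plane}, restricted to such a product and extended by $-\infty$, is a minorant.

\textbf{(B) Pairs beyond flats of a given block whose axes are separated by a given edge of $\TT$.} On its gate line $\ell$, write $f_x=\max\{\sigma+\gamma_+,-\sigma+\gamma_-,\mu\}$ with $\mu=\min_\ell f_x$. Write $f_y$ on its gate line in the same way, with primes. Then
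\begin{equation}\label{eq:strip}
d(x,y)=\max\{\gamma_++\gamma'_--c+\varepsilon w,\ \ \gamma_-+\gamma'_++c+\varepsilon w,\ \ \mu+\mu'+w\},
\end{equation}
where $\varepsilon=0$ for an axial block and $\varepsilon=1$ for a diagonal one. On each product of classes from Lemma \ref{lem:base}(d), every term is a function of $x$ plus a function of $y$.

\textbf{(C) Vertical pairs.} Fix an axial block $B$ with $h_\sigma(o)\le\alpha$. By (T2), $h_\sigma(o)$ is the minimum of $f_o$ on the parent flat of $B$, so there are finitely many such blocks. Call $(x,y)$ \emph{vertical} if both points are beyond far flats of $B$, $\Delta_o(x,y)\le\alpha$, and $d(x,y)=\beta_\sigma(x)+\beta_{-\sigma}(y)$. We also include the reversed pairs, which are treated symmetrically.

Let $U_\pm$ be the set of $x$ beyond far flats of $B$ with $\beta_{\pm\sigma}(x)+\beta_{\mp\sigma}(o)\ge d(x,o)-\alpha$. By \eqref{eq:plane}, vertical pairs lie in $U_+\times U_-$. So it suffices to prove that
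\begin{equation}\label{eq:vertical}
\beta_\sigma(x)+\beta_{-\sigma}(y)\le d(x,y)\qquad\text{for all }x\in U_+,\ y\in U_- .
\end{equation}
Let $x$ be beyond the flat $P$. By \eqref{eq:plane}, it is enough that $d(x,y)=d_P(x,y)$. This holds if $P\in[x,y]$, so assume that $x$ and $y$ lie past the same block $B'\ne B$ at $P$. Let $L\subset E_P$ be the gate line towards $o$. Since $P$ is far, $d(x,o)\ge\min_Lf_x+R$, and similarly for $y$. Therefore
\[\min_L(f_x+f_y)\ \ge\ \beta_\sigma(x)+\beta_{-\sigma}(y)\ \ge\ \min_Lf_x+\min_Lf_y+2R-4\alpha .\]
By (T1), the gate lines towards $x$ and $y$ cross $L$ at points at least $2R-4\alpha$ apart. So, in $B'$, the flat $P$ is large for the flats towards $x$ and $y$. Lemma \ref{lem:base}(a) gives $d(x,y)=d_P(x,y)$, which proves \eqref{eq:vertical}.

Now let $\Delta_o(x,y)\le\alpha$, and let $v$ be the vertex of $[x,y]$ closest to the root. We place $(x,y)$ in one of finitely many sets of the three kinds. If $v$ is a near flat, use (A).

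\textbf{The vertex $v$ is a near block.} Let $x$ and $y$ be beyond $P$ and $P'$. By (A), we may assume that both flats are far. Suppose that $v$ is axial and one of the first two terms of \eqref{eq:strip} is maximal. Then \eqref{eq:plane} gives $2h_\sigma(o)\le\Delta_o(x,y)$, and the pair is vertical.

Otherwise, fix a point $r$ in the parent plane of $v$ with $d(o,r)\le R$. Choose $p\in E_P$ and $p'\in E_{P'}$ with $d(x,r)=f_x(p)+d(p,r)$ and $d(y,r)=f_y(p')+d(p',r)$. Then $d(x,y)-f_x(p)-f_y(p')$ is at most $D(p,p')$ in the axial case, and at most $d(p,p')$ in the diagonal case. Since $q$ is additive up to bounded error (see the proof of Lemma \ref{lem:model}), in both cases
\[D(p,r)+D(r,p')-D(p,p')\le\Delta_r(x,y)+O(1)\le\alpha+2R+O(1).\]
By Lemma \ref{lem:base}(b) and (c), the segment $[\bar p,\bar p']$ passes within bounded distance of $\bar r$. So there is a finite subtree of $\TT$, independent of the pair, that either meets $A_P\cup A_{P'}$ or contains an edge separating these axes. Use (A) or (B).

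\textbf{The vertex $v$ is far.} Let $P=v$ if $v$ is a flat, and let $P$ be the parent of $v$ otherwise. We claim that $d(x,y)=d_P(x,y)$. If not, then $v$ is a block, and by Lemma \ref{lem:base}(a) the gate lines in $E_P$ towards $x$ and $y$ are a bounded distance apart. Choose $p,p'$ on these lines with $d(x,o)=f_x(p)+f_o(p)$ and $d(y,o)=f_y(p')+f_o(p')$. By (T2), some coordinate $\lambda$ that is isometric on these lines has $h_\lambda(o)=h(o)>R$. Hence
\[f_o(p)+f_o(p')\ge2R+|\lambda(p)-\lambda(p')|\ge2R+d(p,p')-O(1).\]
The rough triangle inequality gives $\Delta_o(x,y)\ge2R-O(1)>\alpha$, a contradiction.

So $d(x,y)$ is one of the terms of \eqref{eq:plane} at $P$. It is not $h(x)+h(y)$, since that would give $\Delta_o(x,y)\ge2h(o)>2R$. So it is $\beta_\lambda(x)+\beta_{-\lambda}(y)$ for some $\lambda$, and $2h_\lambda(o)\le\alpha$. By (T2), the parent block of $P$ is axial and we can take $\lambda=\pm\sigma$. Thus the pair is vertical.
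\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The orbit $O$ is coarsely dense in $X$. By Lemmas \ref{lem:rough}, \ref{lem:coarse-helly} and \ref{lem:finite-type}, we can apply Lemma \ref{lem:hull} to it. Each $a\in\mathcal A$ has a power preserving a plane, so $\tau(a)$ does not depend on $N$. Every strip has width at least $N$, so elements that are loxodromic on $T$ have $\tau\ge N$. Take $N$ large.
\end{proof}

\section{Combination theorems}\label{sec:combine}

\subsection{Graphs with bridges}
Let $X$ be a connected graph whose edge lengths are bounded positive integers, with some edges designated as \emph{bridges}. Removing the open bridges leaves the \emph{pieces}. Assume that each piece $Y$, with its path metric $d_Y$, is a \emph{scaled Helly graph}, meaning a Helly graph whose edges all have the same integer length. Assume also that $d_Y$ is bounded by a function of $d$ that is independent of $Y$.

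\begin{lem}\label{lem:bridges}
Suppose that each geodesic of $X$ has a set of vertices called \emph{pinch points}, which includes the endpoints of its bridges, and that the following hold for some $C$.
\begin{enumerate}[(B1)]
\item A pinch point of a subsegment is a pinch point of the whole geodesic.
\item In a geodesic triangle, each pinch point of a side is within $C$ of another side.
\item In a geodesic triangle, each bridge in a side is within $C$ of a corner or of a pinch point of another side.
\item For each $r$ there is $R$ with the following property. If three geodesics without bridges are closed up into a loop by three paths of length at most $r$, then those longer than $R$ lie in a single piece.
\end{enumerate}
Then $X$ is coarsely Helly and stable.
\end{lem}

\begin{proof}
Write $(x|y)_p=\Delta_p(x,y)/2$.

\textbf{The coarse Helly property.} We claim that the following holds for large $M$. If finitely many vertices satisfy $(x_i|x_j)_p\ge M$ for all $i,j$, then some $p'\in\neb_M(p)$ has $d(p',x_i)\le d(p,x_i)-1$ for all $i$.

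This suffices. Given radii with $d(x_i,x_j)\le r_i+r_j$, choose a vertex $p$ minimizing $F(p)=\max_i(d(p,x_i)-r_i)$. If $F(p)\ge2M+1$, apply the claim to those $x_i$ with $d(p,x_i)-r_i\ge F(p)-M-1$. This gives $F(p')\le F(p)-1$, a contradiction.

To prove the claim, choose geodesics $\gamma_i$ from $p$ to $x_i$. Suppose that some $\gamma_i$ has a pinch point $b$ with $2C+1\le d(p,b)<M-C$. Geodesics from $x_i$ to $x_j$ stay at distance at least $M$ from $p$. So by (B2), $b$ is within $C$ of every $\gamma_j$, and we take $p'=b$.

Otherwise, let $y_i$ be the first pinch point of $\gamma_i$ at distance at least $2C+1$ from $p$, or $x_i$ if there is none. Then $d(p,y_i)\ge M-C$. Below, $O(1)$ is independent of $M$ and of the $x_i$. We first check that
\begin{equation}\label{eq:product}
(y_i|y_j)_p\ge M-O(1).
\end{equation}
This is clear if $y_i$ is within $C$ of $\gamma_j$, or $y_j$ is within $C$ of $\gamma_i$. If not, then both are within $C$ of a geodesic from $x_i$ to $x_j$. If they occur along it in the order $y_i,y_j$, then $(y_i|y_j)_p\ge(x_i|x_j)_p-O(1)$. If they occur in the other order, then $d(x_i,y_i)\ge d(x_i,y_j)+d(y_i,y_j)-O(1)$. Since $\gamma_i$ is a geodesic, this gives $d(p,y_i)+d(y_i,y_j)\le d(p,y_j)+O(1)$. Adding the symmetric inequality gives $d(y_i,y_j)=O(1)$. This proves \eqref{eq:product}.

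By \eqref{eq:product}, a geodesic from $y_i$ to $y_j$ stays far from $p$. By (B1) and (B3), its bridges lie within $C$ of its endpoints. Now (B4) shows that all $y_i$ lie in one piece $Y$, that $d_Y(y_i,y_j)\le d(y_i,y_j)+O(1)$, and that some $p_0\in Y$ with $d(p,p_0)=O(1)$ has $d_Y(p_0,y_i)\le d(p,y_i)+O(1)$.

Let $\delta$ be a coarse Helly constant for all pieces. For large $M$, the radii $d(p,y_i)-\delta-1$ at the $y_i$, together with a radius $O(1)$ at $p_0$, satisfy the pairwise inequalities in $Y$. The resulting point is the required $p'$.

\textbf{Stability.} Let $\Delta_o(x,y)\le\alpha$; constants may now depend on $\alpha$. Let $\gamma$ be a geodesic from $x$ to $y$, and let $\eta$ be a concatenation of geodesics from $x$ to $o$ and from $o$ to $y$. Parametrize both by length, and put $s=d(x,o)$. By (B2), each bridge of $\gamma$ is close to $\eta$, and each bridge of $\eta$ is close to $\gamma$ or to $o$. Ignore the bridges of $\eta$ that are close to $o$.

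Let $s_0\le s\le s_1$ be the times closest to $s$ at which either path has a bridge or an endpoint. The two paths are uniformly close at these times. If $s-s_0$ or $s_1-s$ is bounded, then $o$ is close to $\gamma$. Otherwise (B4) shows that between these times both paths lie in one piece $Y$, apart from a bounded segment of $\eta$ around $o$. So, in $Y$, some vertex close to $o$ has bounded $\Delta$ with respect to $\gamma(s_0)$ and $\gamma(s_1)$. Since $Y$ is stable, we can replace this part of $\gamma$ by a geodesic passing close to $o$.
\end{proof}

Suppose that a group acts geometrically on such a graph $X$. Then Lemma \ref{lem:hull}, applied to an orbit, gives a geometric action on a Helly graph with the same stable translation lengths. If $X$ is locally finite, we apply it to the whole vertex set instead, and Lemma \ref{lem:stable} shows that the Helly graph is locally finite.

\subsection{Cyclic splittings}
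Let $G$ act cocompactly on a tree, preserving an orientation of each edge $e$ from $e^-$ to $e^+$, with infinite cyclic edge groups $G_e=\langle g_e\rangle$. Let each vertex group $G_v$ act geometrically on a scaled Helly graph $X_v$, chosen equivariantly. Choose, equivariantly, $G_e$--orbits $L_e\subset X_{e^+}$ and $L_e^-\subset X_{e^-}$ and a bijection $a\mapsto a^-$ between them. Form $X$ from $\bigsqcup X_v$ by joining each $a$ to $a^-$ with a bridge of length $K$. Then $G$ acts geometrically on $X$, and $X$ is locally finite if the $X_v$ are.

\begin{prop}\label{prop:cyclic}
Suppose that each edge $e$ satisfies the following.
\begin{itemize}
\item $g_e$ is Morse in $G_{e^+}$.
\item $G_e\cap G_{e'}=1$ for every other edge $e'$ at $e^+$.
\item $0<\tau_{X_{e^-}}(g_e)<\frac14\tau_{X_{e^+}}(g_e)$.
\end{itemize}
Then, for all large $K$, the graph $X$ is coarsely Helly and stable. Moreover, $X_v$ is convex in $X$ whenever all edges at $v$ are outgoing.
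\end{prop}

\begin{proof}
Fix $e$, and put $v=e^+$. Let $d_v$ be the metric of $X_v$, let $\pi_e:X_v\to L_e$ be a nearest-point projection, and put $d_e(x,y)=d_v(\pi_e(x),\pi_e(y))$. Morse subsets of injective spaces are strongly contracting \cite[Thm.~A]{SZ}, and $X_v$ is coarsely dense in its injective hull. So $L_e$ is strongly contracting. Hence there is $\theta$, independent of $e$ and $K$, with the following properties.
\begin{enumerate}[(C1)]
\item A geodesic $\gamma$ of $X_v$ from $x$ to $y$ has $\diam\pi_e(\gamma)\le d_e(x,y)+\theta$. If $d_e(x,y)>\theta$, then $\gamma$ passes within $\theta$ of $\pi_e(x)$ and of $\pi_e(y)$.
\item The orbit in $X_v$ belonging to any other edge at $v$ has $\pi_e$--image of diameter at most $\theta$.
\item If $e'\ne e$ also ends at $v$, then $\min\{d_e(x,a'),d_{e'}(x,a)\}\le\theta$ for all $x\in X_v$, $a\in L_e$ and $a'\in L_{e'}$.
\item $d_{e^-}(a^-,b^-)\le\frac14d_v(a,b)+\theta$ for all $a,b\in L_e$.
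\end{enumerate}
Here (C1) and (C3) are the usual geodesic image property and Behrstock inequality; see \cite[Sec.~2]{ACT}. If (C2) failed, two orbits would fellow travel for long enough that, by properness, their edge groups would intersect. Property (C4) follows from the third hypothesis.

Let $H_e\subset X$ be the part lying over the component of the tree minus $e$ that contains $v$. Extend $\pi_e$ to $H_e$ by making it constant beyond each other edge at $v$, with a value in the image from (C2). Put $\Theta=100\theta$, and take $K\ge10\Theta$.

By (C1) and (C2), a path in $H_e$ from $x$ to $y$ has length at least $d_e(x,y)-2\theta$, because the length of each bridge exceeds the errors it introduces. Comparing with (C4), we see that \emph{a geodesic never enters $H_e$ and then leaves it.} This proves the convexity statement. We next prove two facts about a geodesic $\gamma$ of $X$ from $x$ to $y$.
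\begin{enumerate}[(G1)]
\item If $\gamma$ leaves $H_e$ at $a\in L_e$, then $x\in H_e$ and $d_e(x,a)\le\Theta$. If also $y\in H_e$, then $d_e(x,y)\ge K$.
\item If $\gamma\subset H_e$, then $\diam\pi_e(\gamma)\le d_e(x,y)+\Theta\le4K$. If also $d_e(x,y)>\Theta$, then $\gamma$ passes within $\Theta$ of $\pi_e(x)$ and of $\pi_e(y)$.
\end{enumerate}

A geodesic between two points of $X_v$ consists of geodesics of $X_v$ and excursions across incoming edges $e_1,\dots,e_n$, with $e_i\ne e_{i+1}$. The $i$th excursion leaves at $a_i$ and returns at $b_i$, where $d_v(a_i,b_i)\ge2K$. Let $b_0$ and $a_{n+1}$ be the endpoints. For (G1) we take $a_{n+1}=a$ and $e_{n+1}=e$.

We have $d_{e_{i+1}}(b_i,a_{i+1})\le4\theta$. Otherwise, by (C1) and (C4), it would be shorter to cross the bridge at $\pi_{e_{i+1}}(b_i)$ and continue on the other side. Symmetrically, $d_{e_i}(b_i,a_{i+1})\le4\theta$. It follows by induction that
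\begin{equation}\label{eq:chain}
d_{e_i}(b_0,a_i)\le5\theta .
\end{equation}
Indeed, \eqref{eq:chain} gives $d_{e_i}(b_0,a_{i+1})\ge2K-9\theta>\theta$, so $d_{e_{i+1}}(b_0,b_i)\le\theta$ by (C3). Applying \eqref{eq:chain} to $\gamma$ and to its reverse proves (G1).

For (G2), we may assume that $\gamma$ meets $X_v$, and we consider the part between its first and last points there. Fix $c\in L_e$. For each $i$, either $d_{e_i}(c,a_i)\ge K$ or $d_{e_i}(c,b_i)\ge K$. In the first case, \eqref{eq:chain} and (C3) give $d_e(x',a_i)\le\theta$ for every $x'\in\gamma\cap X_v$ before $a_i$. In the second, they give $d_e(y',b_i)\le\theta$ for every $y'\in\gamma\cap X_v$ after $b_i$. Let $i$ be the last index of the first kind, or $0$ if there is none. Then the parts of $\gamma$ before and after $[b_i,a_{i+1}]$ have $\pi_e$--images of diameter at most $4\theta$. Now apply (C1) to $[b_i,a_{i+1}]$. Finally $d_e(x,y)\le3K$, since otherwise (C4) gives a shortcut across two bridges of $e$. This proves (G2).

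We now define pinch points. They are the endpoints of the bridges of $\gamma$, together with the vertices of any subsegment $\gamma'\subset H_e$ with $\diam\pi_e(\gamma')\ge K/2$ that lie within $\Theta$ of $\pi_e(\gamma')$. Condition (B1) is immediate.

If such a subsegment exists, then $\gamma\subset H_e$ by (G1), and $d_e(x,y)\ge K/2-\Theta$ by (G2). So, after exchanging $x$ and $y$ if necessary, each pinch point lies within $5K$ of some $\pi_e(x)$, where $x\in H_e$ and either $y\notin H_e$ or $d_e(x,y)>2\Theta$. Let $o$ be a third vertex. If $o\notin H_e$ or $d_e(x,o)>\Theta$, then geodesics from $x$ to $o$ pass within $\Theta$ of $\pi_e(x)$. Otherwise geodesics from $o$ to $y$ pass within $\Theta$ of $\pi_e(o)$, which is within $\Theta$ of $\pi_e(x)$. This proves (B2).

For a bridge, we know more strongly that $y\notin H_e$ or $d_e(x,y)\ge K$. If $o\notin H_e$ or $d_e(x,o)\ge K/2$, then geodesics from $x$ to $o$ have a pinch point within $\Theta$ of $\pi_e(x)$. Otherwise geodesics from $o$ to $y$ have one within $\Theta$ of $\pi_e(o)$. This proves (B3).

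For (B4), suppose that two of the three geodesics lie in different pieces. Then one of these two, say $\gamma_1$, is separated from both of the others by some edge $e$. The connecting paths at the ends of $\gamma_1$ meet $L_e$, at points $a$ and $b$. By (G2), the geodesics on the $H_e$ side have bounded $\pi_e$--images. By (G1) and (G2), $d_e$ is bounded in terms of $d$ on $H_e$. So $d_v(a,b)$, and hence the length of $\gamma_1$, is bounded in terms of $r$. Now apply Lemma \ref{lem:bridges}.
\end{proof}

\subsection{Relative hyperbolicity}
The locally finite case of the next proposition is due to Osajda and Valiunas \cite{OV}. We need the other case for Theorem \ref{thm:coarse}, and Lemma \ref{lem:bridges} gives both.

\begin{prop}\label{prop:relative}
Let $G$ be finitely generated and hyperbolic relative to $G_1,\dots,G_k$. If each $G_i$ acts geometrically on a Helly graph $X_i$, then $G$ acts geometrically on a Helly graph. It can be taken locally finite if the $X_i$ are.
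\end{prop}

\begin{proof}
Start with a Cayley graph of $G$, and take a copy of $X_i$ for each coset of $G_i$. Join each element of the coset to the corresponding orbit point in the copy. The joining edges and the Cayley edges are the bridges, and they have length $K$. The resulting graph $X$ is quasi-isometric to $G$, so it is hyperbolic relative to the copies \cite{DS}. The pinch points are just the endpoints of bridges.

Projection to a peripheral coset is coarsely Lipschitz, and it is uniformly bounded on the other peripheral cosets \cite{Sis2}. So each copy $Y$ has a retraction $X\to Y$ under which each bridge, and each other piece, has image of diameter at most some $\theta$ independent of $K$. This gives (B4).

Take $K\ge8\theta$. Then a path with no edges in $Y$ has an image whose diameter is at most $\theta$ plus half its length. It follows that $Y$ is convex. It also follows that a geodesic with endpoints in $\neb_\mu(Y)$ lies in $Y$, except within a distance $R(\mu)$ of its endpoints.

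A point of a geodesic is \emph{$(\mu,R)$--transient} unless it lies on a subsegment with endpoints in some $\neb_\mu(Y)$ and is more than $R$ from both of these endpoints. The relative Rips condition \cite[Thm.~1.1, (RH3)]{Sis1} provides $\mu$ such that, for all large $R$, each transient point on a side of a geodesic triangle is uniformly close to a transient point on another side. For $R>R(\mu)$, interior points of bridges are transient, and each transient point is close to a bridge or an endpoint. This gives (B2) and (B3), and we apply Lemma \ref{lem:bridges}.
\end{proof}

\section{Proofs of Theorem \ref{thm:helly} and Theorem \ref{thm:coarse}}\label{sec:proof}

To apply Proposition \ref{prop:cyclic}, we need isolated elements to be long compared with the others. We build this into the induction.

\begin{prop}\label{prop:polynomial}
Suppose that $\phi$ has polynomial growth and that every linearly growing sub-mapping torus has a square structure. Let $\mathcal A,\mathcal B\subset\Gamma-\F$ be finite sets of non-isolated and isolated elements respectively, and let $0<\epsilon\le1$. Then $\Gamma$ acts geometrically on a Helly graph so that $\tau(a)\le\epsilon\tau(b)$ for all $a\in\mathcal A$ and $b\in\mathcal B$. If the square structures are untwisted, the graph can be taken locally finite.
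\end{prop}

\begin{proof}
We induct on the degree of growth.

\textbf{Finite order.} If $\F=1$, then $\mathcal A$ is empty and we use a line. Otherwise $\mathcal B$ is empty. Choose a central $z\notin\F$. The virtually free group $\Gamma/\langle z\rangle$ acts geometrically on a locally finite tree. The strong product of this tree with a line, on which $\Gamma$ acts through $\chi$, is the required Helly graph.

\textbf{Linear growth.} Elements of $\Gamma-\F$ that lie in a block or a flat are not isolated, while loxodromic elements are isolated by acylindricity. So this case is Proposition \ref{prop:linear}.

\textbf{Superlinear growth.} Let $S$ be the tree from Proposition \ref{prop:superlinear}. We first replace $S$ by a version of its tree of cylinders \cite{GL}.

For $g\in\Gamma-\F$ elliptic on $S$, let $[g]$ be the commensurability class of $\langle g\rangle$, and let $S_{[g]}$ be the subtree of points fixed by some positive power of $g$. The stabilizer of $[g]$ is $C(g)$. By acylindricity $S_{[g]}$ is bounded, so $C(g)$ fixes one of its vertices. If $g$ is not isolated, this vertex $v_{[g]}$ is unique, because edge stabilizers are cyclic.

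Consider the classes of the edge groups and of the conjugates of elliptic elements of $\mathcal B$. Each edge of $S$ lies in exactly one of the corresponding subtrees. So joining each such class $[g]$ to the vertices of $S_{[g]}$ defines a bipartite tree. For each non-isolated class, collapse the edge from $[g]$ to $v_{[g]}$. Orient the remaining edges away from the classes, and call the result $S'$.

The action on $S'$ is cocompact. Its vertices are the \emph{old} vertices from $S$, with unchanged stabilizers, and \emph{new} vertices, which have cyclic stabilizers and only outgoing edges. An edge $e$ from $[g]$ to $v$ has stabilizer $C(g)\cap\Gamma_v$. This is cyclic, since either $g$ is isolated or it fixes the nontrivial path in $S$ from $v$ to $v_{[g]}$. So its generator $g_e$ is isolated in $\Gamma_v$, and hence Morse there by Proposition \ref{prop:morse}. All other edges at $v$ come from other classes. This verifies the first two hypotheses of Proposition \ref{prop:cyclic}.

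For each old vertex $v$ in a set of orbit representatives, let $\mathcal B_v$ consist of generators for the incoming edge groups, up to conjugacy. Let $\mathcal A_v$ consist of generators for the outgoing edge groups, up to conjugacy; these are not isolated in $\Gamma_v$. Each $a\in\mathcal A$ is elliptic by acylindricity, and it is not isolated in the stabilizer of $v_{[a]}$. Add a conjugate of $a$ to the corresponding $\mathcal A_v$.

Choose $m\ge5|\chi(g_e)|$ for all $e$. Apply the inductive hypothesis to $\Gamma_v$, $\mathcal A_v$, $\mathcal B_v$ and $\epsilon/2m$. For a large integer $n$, we can scale each resulting graph $X_v$ by an integer so that $\min_{\mathcal B_v}\tau\in[mn,2mn]$. Then $\tau\le\epsilon n$ on $\mathcal A_v$. If $\mathcal B_v$ is empty, this last bound holds for large $n$ without scaling. For a new vertex, let $X_v$ be a line with edges of length $n$, on which the stabilizer acts through $\chi$.

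The third hypothesis of Proposition \ref{prop:cyclic} now holds. Apply that proposition with $K\ge n$. In the resulting graph, $\tau(a)\le\epsilon n$ for $a\in\mathcal A$. An element $b\in\mathcal B$ is either loxodromic on $S'$, so that $\tau(b)\ge K$, or preserves the convex line at a new vertex, so that $\tau(b)\ge n$. Lemmas \ref{lem:hull} and \ref{lem:stable} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
The implication (I)$\Rightarrow$(II) is \cite[Thm.~1.5]{CCGHO}. Proposition \ref{prop:necessary} gives (II)$\Rightarrow$(III), and Lemma \ref{lem:restrict} gives (III)$\Rightarrow$(IV). If (IV) holds, then the peripheral subgroups from Proposition \ref{prop:relhyp} are Helly by Proposition \ref{prop:polynomial}. So $\Gamma$ is Helly by Proposition \ref{prop:relative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Proposition \ref{prop:necessary} and Lemma \ref{lem:restrict} give (I)$\Rightarrow$(II)$\Rightarrow$(III). If (III) holds, then Propositions \ref{prop:relhyp}, \ref{prop:polynomial} and \ref{prop:relative} give a geometric action on a Helly graph, and hence on its injective hull.
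\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hhg}]
If $\F$ has rank at most one, there are no blocks. Otherwise a hierarchically hyperbolic $\Gamma$ is coarse median, and hence unbranched by \cite[Thm.~1]{BGGH}. Apply Lemma \ref{lem:unbranched} and Theorem \ref{thm:helly}. Helly groups are biautomatic by \cite[Thm.~1.5]{CCGHO}.
\end{proof}

\section{Examples}\label{sec:exs}

These examples prove Corollary \ref{cor:strict}.

\begin{exmp}[A cross-ratio condition]
Let $n_1<\dots<n_k$ be integers, with $k\ge2$, and consider
\[a\mapsto a,\qquad x_i\mapsto a^{n_i}x_ia^{-n_i}\quad(1\le i\le k).\]
Then $\Gamma$ is the amalgam of the blocks $\langle a,x_i\rangle\times\langle a^{-n_i}t\rangle$ over the junction $P=\langle a,t\rangle$. Each block retracts onto $P$, so every square structure is untwisted. A square structure exists exactly when a linear isomorphism carries the $k$ central lines to axes and diagonals. So $\Gamma$ is Helly if $k\le3$, and is not coarsely injective if $k\ge5$. If $k=4$, each property is equivalent to
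\[(n_2-n_1)(n_4-n_3)=(n_3-n_2)(n_4-n_1).\]
For instance, $(0,2,3,6)$ gives a Helly group and $(0,1,2,3)$ does not. For $k\ge3$ the group is not unbranched, and so is not hierarchically hyperbolic.
\end{exmp}

\begin{exmp}[Not coarsely injective]
Gersten's group \cite{Ger} is the mapping torus of $a\mapsto a$, $b\mapsto ba$, $c\mapsto ca^2$. The elements $t$, $at$ and $a^2t$ generate the centres of three conjugate blocks incident to $\langle a,t\rangle$. These must have the same type, but a square norm has only two lines of each type. So the group is not coarsely injective.

The mapping torus of $a\mapsto a$, $b\mapsto aba$, $c\mapsto a^2ca^2$ is CAT(0) \cite{Lym}. Here $a^{-2}t$, $a^{-1}t$, $at$ and $a^2t$ generate the centres of four blocks incident to $\langle a,t\rangle$, so their types must alternate. The middle two are conjugate, so this group is not coarsely injective either.
\end{exmp}

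\begin{exmp}[Helly but not CAT(0)]
Consider $a\mapsto a$, $x\mapsto x$, $p\mapsto pc$, where $c=[a,x]$. The mapping torus is not CAT(0) by \cite[Thm.~1.1]{Del}. It is an HNN extension of the block $\langle a,x,pcp^{-1}\rangle\times\langle t\rangle$ over the junction $\langle c,t\rangle$, which is incident to two blocks. So it is Helly by Lemma \ref{lem:unbranched} and Theorem \ref{thm:helly}.
\end{exmp}

\begin{exmp}[Coarsely injective but not Helly]
We glue together three copies of the previous example. Let $\F$ have the seven generators $a,x_i,p_i$ for $i\in\{-1,0,1\}$. Put $c_i=[a,x_i]$, and consider
\[a\mapsto a,\qquad x_i\mapsto a^ix_ia^{-i},\qquad p_i\mapsto a^ip_ic_ia^{-i}.\]
The element $t_i=a^{-i}t$ commutes with $a$ and $x_i$, and $p_i^{-1}t_ip_i=c_it_i$. So $\Gamma$ splits with vertex groups
\[B_i=\langle a,x_i,p_ic_ip_i^{-1}\rangle\times\langle t_i\rangle,\qquad P=\langle a,t\rangle,\qquad Q_i=\langle c_i,t_i\rangle,\]
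where $P$ is joined once to each $B_i$, and $Q_i$ is joined twice to $B_i$. The elements $a$, $c_i$ and $p_ic_ip_i^{-1}$ generate a malnormal family of cyclic subgroups of $B_i\cap\F$. So, as in Proposition \ref{prop:linear-tree}, the splitting is acylindrical and its vertex groups represent all blocks and junctions.

Give $V_P$ the $\ell^\infty$ norm with basis $t,a$. Then $t_0$ is axial, $t_{\pm1}$ are diagonal, and all three have norm $1$. Give $V_{Q_i}$ the $\ell^\infty$ norm with basis $t_i,c_it_i$ if $i=0$, and the $\ell^1$ norm with that basis if $i=\pm1$. This is a square structure, so $\Gamma$ is coarsely injective by Theorem \ref{thm:coarse}.

In any square structure some $B_i$ is axial, since three blocks are incident to $P$. Then $t_i$ and its conjugate $c_it_i$ span the two axes of $V_{Q_i}$. Untwistedness would require $\xi_{B_i}(t_i)>0$ and $\xi_{B_i}(c_it_i)=0$, which is impossible because $c_i$ is a commutator in $B_i$. By Theorem \ref{thm:helly}, $\Gamma$ is not Helly and has no geometric action on a proper injective space.
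\end{exmp}

\end{document}
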